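\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[A short proof of the Lifshitz tail]{A short proof of the Lifshitz tail for Anderson models driven by L\'evy operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$ be the integrated density of states of $\Phi(-\Delta)+V^\omega$ in $L^2(\R^d)$, where $\Phi$ is a complete Bernstein function with $\Phi(s)\asymp s^{\alpha/2}$ near zero and $V^\omega$ is a nonnegative alloy-type potential with compactly supported profile. Kaleta and Pietruska-Pa{\l}uba proved that, for small $\lambda$, the quantity $|\log\ell(\lambda)|$ lies between two expressions of the form $c\lambda^{-d/\alpha}|\log F_q(c'\lambda)|$, where $F_q$ is the distribution function of the coupling constants. We give a short and elementary proof of this theorem in its full generality. The number of small eigenvalues is compared, from both sides, with a number of cubes in which the coupling constants are small. The kinetic term enters only through Plancherel's identity and the monotonicity and concavity of $\Phi$.
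\end{abstract}

\maketitle

\section{Introduction and statement of results}

Consider in $L^2(\R^d)$, $d\geq1$, the random Schr\"odinger operator
\begin{equation}\label{eq:H}
H^\omega=\Phi(-\Delta)+V^\omega,\qquad V^\omega(x)=\sum_{\mathbf i\in\Z^d}q_{\mathbf i}(\omega)W(x-\mathbf i).
\end{equation}
Here $\Phi$ is a \emph{complete Bernstein function} vanishing at zero, the $q_{\mathbf i}$ are nonnegative i.i.d.\ random variables on $(\Omega,\mathcal A,\Q)$, and $W\geq0$ is the \emph{single-site potential}. Admissible kinetic terms include the Laplacian, its fractional powers and the quasi-relativistic operators. We write $\ell$ for the \emph{integrated density of states} (IDS) of $H^\omega$, defined in Section~\ref{sec:ids}, and put $\ell(\lambda)=\ell([0,\lambda])$.

The exponential smallness of the IDS at the edge of the spectrum was predicted by Lifshitz \cite{Lif}. For Poissonian potentials it was proved by Nakao \cite{Nak} and Pastur \cite{Pas}, and for non-local kinetic terms by \^Okura \cite{Oku}. The classical results for lattice randomness are due to Kirsch and Martinelli \cite{KM}, Simon \cite{Sim}, and Kirsch and Simon \cite{KS}. They rest on Dirichlet--Neumann bracketing combined with the inequality of Thirring or of Temple. Gebert and Rojas-Molina \cite{GRM} carried this scheme over to the fractional Laplacian on $\Z^d$ by means of operator monotonicity.

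For the operators \eqref{eq:H}, Kaleta and Pietruska-Pa{\l}uba \cite{KPP} determined how the tail depends on the law of the $q_{\mathbf i}$. They estimate the Laplace transform of $\ell$ by the Feynman--Kac formula, periodization on tori and Temple's inequality, and then return to $\ell$ through a Tauberian theorem designed for the purpose. Their method has since been adapted to fractals \cite{BKOP}. For the Laplacian, with a smooth bump $W$ and bounded $q_{\mathbf i}$, bounds of the same form were obtained by David, Filoche and Mayboroda \cite{DFM} from their landscape law.

The aim of this note is to prove the main theorem of \cite{KPP} directly. We keep the assumptions of that paper.

\begin{itemize}
\item[\bf (B)] The complete Bernstein function $\Phi$ satisfies $\Phi(s)/\log s\to\infty$ as $s\to\infty$, and for some $\alpha\in(0,2]$ and $C_1,C_2,s_0>0$,
\begin{equation}\label{eq:scaling}
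C_1s^{\alpha/2}\leq\Phi(s)\leq C_2s^{\alpha/2},\qquad 0<s<s_0.
\end{equation}
\item[\bf (Q)] The $q_{\mathbf i}$ are i.i.d., nonnegative and not a.s.\ constant. Their distribution function $F_q(\kappa)=\Q[q_{\mathbf 0}\leq\kappa]$ is positive for $\kappa>0$, and its restriction to some interval $[0,\kappa_0]$, $\kappa_0>0$, is continuous.
\item[\bf (W)] The function $W\geq0$ is a nonzero element of $L^2(\R^d)$, vanishes outside $[-M_0,M_0]^d$ for some integer $M_0\geq1$, and lies in the Kato class of $\Phi(-\Delta)$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.1]{KPP}}]\label{th:main}
Assume {\bf (B)}, {\bf (Q)} and {\bf (W)}. Fix $D_0>0$ and put $g(x)=\log\frac1{F_q(D_0/x)}$. There are $C,\widetilde C,D,\widetilde D>0$ for which
\[
\liminf_{\lambda\searrow0}\frac{\lambda^{d/\alpha}}{g(D/\lambda)}\log\ell(\lambda)\geq-C
\qquad\text{and}\qquad
\limsup_{\lambda\searrow0}\frac{\lambda^{d/\alpha}}{g(\widetilde D/\lambda)}\log\ell(\lambda)\leq-\widetilde C.
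\]
\end{theorem}

In \cite{KPP} the number $D_0$ has a particular positive value. Changing it only rescales $D$ and $\widetilde D$.

\begin{remark}\textbf{(Interpretation)}
Given a small energy $\kappa$, tile $\R^d$ by cubes of side $M$, where $\Phi(M^{-2})\asymp\kappa$. A cube around which \emph{all} the $q_{\mathbf i}$ are at most $\kappa$ supplies a trial function with energy $O(\kappa)$. Conversely, the number of eigenvalues below a small multiple of $\kappa$ is at most the number of cubes in which \emph{nearly all} the $q_{\mathbf i}$ are at most $\kappa$. The probabilities of these two events are controlled by powers $F_q(\kappa)^{cM^d}$, and $M^d\asymp\kappa^{-d/\alpha}$.
\end{remark}

The proof makes this remark precise. Section~\ref{sec:prel} contains two inequalities for the kinetic energy, Sections~\ref{sec:upper} and~\ref{sec:lower} give the two bounds, and Section~\ref{sec:asymp} deduces Theorem~\ref{th:main}. The main simplification is in the upper bound. We never decouple the non-local operator, and we do not estimate the ground state of any operator on a small box or torus. Instead we compare the value of a function at each point with its mean over a nearby set on which the potential is large. The error is an average of squared increments, which Plancherel's identity bounds by the kinetic energy on all of $\R^d$.

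The individual devices are known. Counting eigenvalues by cubes goes back to Fefferman and Phong \cite{Fef}. Requiring zero mean on the exceptional cubes is the first step in the proof of the landscape law \cite[Section 2]{DFM}, and that step is the closest antecedent of our argument. Inequality \eqref{eq:shift} is of the type called pseudo-Poincar\'e \cite{SC}. Poincar\'e-type estimates on cubes have also been applied to random potentials by Molchanov and Vainberg \cite{MV}. The binomial estimate is Chernoff's \cite{Che}, and the lower bound is the usual trial function argument. Our contribution is to combine them into a direct proof for non-local operators. No estimate from the papers just mentioned is used without proof.

\subsection*{Convention concerning constants}
All constants keep their values once introduced. They may depend on $d$, $\Phi$, $W$, $F_q$ and $D_0$, but not on $\kappa$, $\lambda$, $n$ or $\omega$.

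\section{Bernstein functions, quadratic forms and the IDS}\label{sec:prel}

\subsection{The kinetic energy at a given scale}

A complete Bernstein function vanishing at zero has the form $\Phi(s)=\beta s+\int_0^\infty(1-{\rm e}^{-su})m(u)\dd u$, with $\beta\geq0$ and $m$ completely monotone \cite{SSV}. We only need that $\Phi$ is nondecreasing and concave, with $\Phi(0+)=\Phi(0)=0$ and $\Phi>0$ on $(0,\infty)$. In particular $\Phi(s)/s$ is nonincreasing, so that
\begin{equation}\label{eq:concave}
\min(1,t)\,\Phi(s)\leq\Phi(ts)\leq\max(1,t)\,\Phi(s),\qquad s,t>0.
\end{equation}
The quadratic form of $\Phi(-\Delta)$ is $\cE(f)=\int_{\R^d}\Phi(|\xi|^2)|\widehat f(\xi)|^2\dd\xi$, where $\widehat f$ is the unitary Fourier transform of $f$.

For $0<\kappa<\Phi(1)$ we let, throughout the paper,
\[
M=M(\kappa)\quad\text{be the smallest positive integer with}\quad\Phi(M^{-2})\leq\kappa.
\]
Since $M\geq2$, we have $\kappa<\Phi((M-1)^{-2})\leq\Phi(4M^{-2})\leq4\Phi(M^{-2})$. Thus
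\begin{equation}\label{eq:M}
\kappa/4\leq\Phi(M^{-2})\leq\kappa.
\end{equation}

\begin{lemma}\label{lem:kinetic}
For $0<\kappa<\Phi(1)$,
\begin{align}
\kappa\,\|f(\cdot+y)-f\|_2^2&\leq16d\,\cE(f),&& f\in L^2(\R^d),\ y\in[-M,M]^d,\label{eq:shift}\\
\cE(f)&\leq\kappa\big(\|f\|_2^2+M^2\|\nabla f\|_2^2\big),&& f\in C_c^\infty(\R^d).\label{eq:grad}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:concave} with $s=M^{-2}$ and $t=M^2|\xi|^2$, and by \eqref{eq:M},
\[
\tfrac\kappa4\min(1,M^2|\xi|^2)\leq\Phi(|\xi|^2)\leq\kappa(1+M^2|\xi|^2).
\]
Moreover $|{\rm e}^{iy\cdot\xi}-1|^2\leq4d\min(1,M^2|\xi|^2)$ for $y\in[-M,M]^d$. Multiply by $|\widehat f(\xi)|^2$, integrate, and use Plancherel's identity.
\end{proof}

\subsection{Dirichlet operators and the integrated density of states}\label{sec:ids}

We recall the standard definitions which give Theorem~\ref{th:main} its meaning. The Kato condition in {\bf (W)} is that $\sup_x\int_0^t{\rm e}^{-s\Phi(-\Delta)}W(x)\dd s\to0$ as $t\searrow0$. Put
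\[
\cE^\omega(f)=\cE(f)+\int_{\R^d}V^\omega|f|^2\dd x.
\]
For a bounded open cube $\Lambda$, let $\cD(\Lambda)$ be the closure of $C_c^\infty(\Lambda)$ in the norm $(\cE^\omega(f)+\|f\|_2^2)^{1/2}$. Its elements are functions on $\R^d$ vanishing a.e.\ outside $\Lambda$. The Dirichlet restriction $H^\omega_\Lambda$ is the operator of the form $\cE^\omega$ on $\cD(\Lambda)$. Equivalently, ${\rm e}^{-tH^\omega_\Lambda}$ is the Feynman--Kac semigroup killed on leaving $\Lambda$ \cite[Sections 4.4 and 6.1]{FOT}.

The spectrum of $H^\omega_\Lambda$ is discrete. Let $N^\omega_\Lambda(\lambda)$ be the number of its eigenvalues in $[0,\lambda]$, counted with multiplicity. The min-max principle \cite[Section XIII.1]{RS} states that
\begin{equation}\label{eq:minmax}
N^\omega_\Lambda(\lambda)=\max\big\{\dim X:\ X\text{ a subspace of }\cD(\Lambda),\ \ \cE^\omega(f)\leq\lambda\|f\|_2^2\text{ for all }f\in X\big\}.
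\end{equation}
The IDS is the nonrandom measure $\ell$ to which the measures with distribution functions $N^\omega_\Lambda/|\Lambda|$ converge vaguely, almost surely, as cubes $\Lambda$ with integer vertices increase to $\R^d$ (see \cite[Chapter VI]{CL} and \cite[Section 2.6]{KPP}).

We use the cubes $\Lambda_n=(-nM,nM)^d$, $n\geq1$, and write $N_n=N^\omega_{\Lambda_n}$. Up to a null set, $\Lambda_n$ is the disjoint union of the $(2n)^d$ cubes in the family
\[
\cQ_n=\big\{M\mathbf z+[0,M)^d:\ \mathbf z\in\{-n,\dots,n-1\}^d\big\}.
\]

\begin{lemma}\label{lem:count}
Let $Y_n$ be the number of cubes in $\cQ_n$ having some random property, which holds for each cube with the same probability $r$. Let $\lambda>0$.
\begin{itemize}
\item[(1)] If $N_n(2\lambda)\leq Y_n$ for all $n$, then $\ell(\lambda)\leq rM^{-d}$.
\item[(2)] If $N_n(\lambda)\geq Y_n$ for all $n$, then $\ell(\lambda)\geq rM^{-d}$.
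\end{itemize}
\end{lemma}

\begin{proof}
Vague convergence gives, almost surely,
\[
\limsup_{n\to\infty}\frac{N_n(\lambda)}{|\Lambda_n|}\leq\ell(\lambda)\leq\liminf_{n\to\infty}\frac{N_n(2\lambda)}{|\Lambda_n|}.
\]
The variables $Y_n/|\Lambda_n|$ take values in $[0,1]$ and have mean $rM^{-d}$. Apply Fatou's lemma to $Y_n/|\Lambda_n|$ for (1), and to $1-Y_n/|\Lambda_n|$ for (2).
\end{proof}

\section{The upper bound for the IDS}\label{sec:upper}

\subsection{Bad cubes and the statement of the upper bound}

The $q_{\mathbf i}$ are not a.s.\ zero, so we can fix $\kappa_1\in(0,\Phi(1))$ with $F_q(\kappa_1)<1$. Set $\delta=\frac14(1-F_q(\kappa_1))$.

\begin{theorem}\label{th:upper}
There is $a>0$ such that
\[
\ell(a\kappa)\leq M^{-d}F_q(\kappa)^{\delta M^d},\qquad0<\kappa\leq\kappa_1.
\]
\end{theorem}

Since $W$ is not a.e.\ zero, there are $\mathbf k\in\Z^d$, $b\in(0,1]$ and a set $B\subset[0,1)^d$ of positive measure such that $W\geq b$ on $\mathbf k+B$. All terms of $V^\omega$ are nonnegative, and therefore
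\begin{equation}\label{eq:Vlow}
V^\omega\geq b\,q_{\mathbf j-\mathbf k}\quad\text{on }\mathbf j+B,\qquad\mathbf j\in\Z^d.
\end{equation}
For $Q\in\cQ_n$ let $J_Q=\{\mathbf j\in Q\cap\Z^d:q_{\mathbf j-\mathbf k}>\kappa\}$. We call $Q$ \emph{bad} if $\#J_Q\leq\delta M^d$, and \emph{good} otherwise.

\subsection{The energy estimate}

Put $\theta=\delta|B|\in(0,1)$ and $a=\theta b/(2^{d+7}d)$.

\begin{lemma}\label{lem:energy}
If $f\in\cD(\Lambda_n)$ and $\int_Qf\dd x=0$ for every bad cube $Q\in\cQ_n$, then $\cE^\omega(f)\geq4a\kappa\|f\|_2^2$.
\end{lemma}

\begin{proof}
Let $E_Q=\bigcup_{\mathbf j\in J_Q}(\mathbf j+B)$ if $Q$ is good, and $E_Q=Q$ if $Q$ is bad. In both cases $E_Q\subset Q$ and $|E_Q|\geq\theta M^d$. Let $m_Q$ be the mean of $f$ over $E_Q$. By the Cauchy--Schwarz inequality, for $x\in Q$,
\[
|f(x)-m_Q|^2\leq\frac1{|E_Q|}\int_{E_Q}|f(x')-f(x)|^2\dd x'\leq\frac1{\theta M^d}\int_{[-M,M]^d}|f(x+y)-f(x)|^2\dd y.
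\]
We also have
\[
|m_Q|^2\leq\frac1{\theta M^d\,b\kappa}\int_QV^\omega|f|^2\dd x.
\]
Indeed, $m_Q=0$ if $Q$ is bad. If $Q$ is good, then $|m_Q|^2\leq|E_Q|^{-1}\int_{E_Q}|f|^2$, and $V^\omega\geq b\kappa$ on $E_Q$ by \eqref{eq:Vlow}.

Now integrate $|f(x)|^2\leq2|f(x)-m_Q|^2+2|m_Q|^2$ over $Q$ and sum over $Q\in\cQ_n$. Using \eqref{eq:shift}, we get
\begin{align*}
\|f\|_2^2&\leq\frac2{\theta M^d}\int_{[-M,M]^d}\|f(\cdot+y)-f\|_2^2\dd y+\frac2{\theta b\kappa}\int_{\R^d}V^\omega|f|^2\dd x\\
&\leq\frac{2^{d+5}d}{\theta\kappa}\,\cE(f)+\frac2{\theta b\kappa}\int_{\R^d}V^\omega|f|^2\dd x\ \leq\ \frac{\cE^\omega(f)}{4a\kappa}.\qedhere
\end{align*}
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{th:upper}}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Let $Y_n$ be the number of bad cubes in $\cQ_n$. Every subspace of $\cD(\Lambda_n)$ of dimension greater than $Y_n$ contains a nonzero function with zero integral over each bad cube. Hence $N_n(2a\kappa)\leq Y_n$, by Lemma~\ref{lem:energy} and \eqref{eq:minmax}. In view of Lemma~\ref{lem:count}(1), it remains to show that a cube is bad with probability at most $p^{\delta M^d}$, where $p=F_q(\kappa)\in(0,1)$.

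Put $u=1-p$, so that $4\delta\leq u<1$. By Bernoulli's inequality,
\[
p^{1-2\delta}(2-p)\leq(1-u+2\delta u)(1+u)\leq1-u^2+4\delta u\leq1.
\]
The variable $\#J_Q$ is binomial with parameters $M^d$ and $1-p$. Markov's inequality therefore gives
\[
\Q\big[\#J_Q\leq\delta M^d\big]\leq p^{-\delta M^d}\,\mathbb E^{\Q}\big[p^{\#J_Q}\big]=\big(p^{1-\delta}(2-p)\big)^{M^d}\leq p^{\delta M^d}.\qedhere
\]
\end{proof}

\section{The lower bound for the IDS}\label{sec:lower}

Fix $\varphi\in C_c^\infty((0,1)^d)$ with $\|\varphi\|_2=1$, and put $A=1+\|\nabla\varphi\|_2^2+\|\varphi\|_\infty^2\|W\|_1$. This is finite by {\bf (W)}.

\begin{theorem}\label{th:lower}
We have
\[
\ell(A\kappa)\geq M^{-d}F_q(\kappa)^{(3M)^d},\qquad0<\kappa<\Phi(M_0^{-2}).
\]
\end{theorem}

\begin{proof}
For such $\kappa$ we have $M>M_0$. Call $Q=M\mathbf z+[0,M)^d\in\cQ_n$ \emph{low} if $q_{\mathbf i}\leq\kappa$ at every lattice point $\mathbf i\in M\mathbf z+[-M,2M)^d$. This event has probability $F_q(\kappa)^{(3M)^d}$. No other lattice point contributes to $V^\omega$ on $Q$, so $V^\omega\leq\kappa\sum_{\mathbf i\in\Z^d}W(\cdot-\mathbf i)$ on a low cube. The last sum has integral $\|W\|_1$ over each unit cell. Hence $\varphi_Q(x)=M^{-d/2}\varphi(x/M-\mathbf z)$ satisfies, for low $Q$,
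\[
\|\varphi_Q\|_2=1,\qquad M^2\|\nabla\varphi_Q\|_2^2=\|\nabla\varphi\|_2^2,\qquad\int_{\R^d}V^\omega|\varphi_Q|^2\dd x\leq\kappa\|\varphi\|_\infty^2\|W\|_1.
\]
The functions $\varphi_Q\in C_c^\infty(\Lambda_n)$ have disjoint supports. So for any linear combination $f=\sum_{Q\text{ low}}c_Q\varphi_Q$, inequality \eqref{eq:grad} yields
\[
\cE^\omega(f)\leq\kappa\|f\|_2^2+\kappa M^2\|\nabla f\|_2^2+\int_{\R^d}V^\omega|f|^2\dd x\leq A\kappa\sum_{Q\text{ low}}|c_Q|^2=A\kappa\|f\|_2^2.
\]
By \eqref{eq:minmax}, $N_n(A\kappa)$ is at least the number of low cubes in $\cQ_n$. Apply Lemma~\ref{lem:count}(2).
\end{proof}

\section{The asymptotics of the IDS}\label{sec:asymp}

\begin{proof}[Proof of Theorem \ref{th:main}]
As $\kappa\searrow0$ we have $M\to\infty$. Thus for small $\kappa$, by \eqref{eq:scaling} and \eqref{eq:M},
\[
(C_1/\kappa)^{d/\alpha}\leq M^d\leq(4C_2/\kappa)^{d/\alpha}.
\]
For $\kappa\leq\kappa_1$ the number $g(D_0/\kappa)=-\log F_q(\kappa)$ is finite and at least $1-F_q(\kappa)\geq4\delta$. In particular, $\log M^d\leq M^d\leq M^dg(D_0/\kappa)/(4\delta)$. Taking logarithms in Theorems~\ref{th:lower} and~\ref{th:upper}, we obtain for small $\kappa$
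\begin{equation}\label{eq:final}
\log\ell(A\kappa)\geq-\Big(3^d+\frac1{4\delta}\Big)M^dg(D_0/\kappa),\qquad\log\ell(a\kappa)\leq-\delta M^dg(D_0/\kappa).
\end{equation}
Put $\kappa=\lambda/A$ in the first inequality and $\kappa=\lambda/a$ in the second. The theorem follows with
\[
C=\Big(3^d+\frac1{4\delta}\Big)(4C_2A)^{d/\alpha},\quad D=AD_0,\qquad\widetilde C=\delta(C_1a)^{d/\alpha},\quad\widetilde D=aD_0.\qedhere
\]
\end{proof}

\section{Discussion and examples}

\subsection{Comparison with other approaches}

The proof above needs none of the following ingredients of \cite{KPP}: bridge measures, heat kernels on tori, periodization of the potential, Temple's inequality and a Tauberian theorem.

One could instead transfer the lattice argument of \cite{GRM} to $\R^d$. This would require operator monotonicity of $\Phi$ to obtain bracketing, the spectral gap of the Neumann operator on a box, Temple's inequality for a truncated potential, and a bound for the number of eigenvalues in a box. (Thirring's inequality is an alternative to Temple's, see \cite{KM,SV}.) Lemma~\ref{lem:energy} takes the place of all four steps.

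The argument of \cite{DFM} passes through the solution of $(-\Delta+V^\omega)u=1$, which has to be controlled both by elliptic estimates and probabilistically. Here the cubes are classified by the $q_{\mathbf i}$ themselves, so the only probabilities to be estimated are binomial.

\subsection{The role of the assumptions}

The continuity of $F_q$ was never used, and square integrability of $W$ served only to give $W\in L^1(\R^d)$. The Kato condition and the growth of $\Phi$ at infinity belong only to the definition of the IDS. Condition \eqref{eq:scaling} first appeared in Section~\ref{sec:asymp}, to express $M$ as a power of $\kappa$. Consequently, Theorems~\ref{th:upper} and~\ref{th:lower} and the bounds \eqref{eq:final} remain true for every nonzero, nondecreasing, concave $\Phi$ with $\Phi(0+)=0$, provided the IDS exists in the sense of Section~\ref{sec:ids}. The factor $\lambda^{-d/\alpha}$ is then replaced by $M(c\lambda)^d$, with $c=1/A$ in the lower bound and $c=1/a$ in the upper bound.

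\subsection{Particular distribution functions}

Under {\bf (B)} and {\bf (W)} we recover the rates for the four classes considered in \cite[Section 6]{KPP}. As $\lambda\searrow0$:
\begin{itemize}
\item[(1)] if $F_q(0)\in(0,1)$, then $|\log\ell(\lambda)|\asymp\lambda^{-d/\alpha}$;
\item[(2)] if $|\log F_q(\kappa)|\asymp|\log\kappa|$ near zero, then $|\log\ell(\lambda)|\asymp\lambda^{-d/\alpha}|\log\lambda|$;
\item[(3)] if $F_q(\kappa)=\exp(-\kappa^{-\gamma})$ with $\gamma>0$, then $|\log\ell(\lambda)|\asymp\lambda^{-d/\alpha-\gamma}$;
\item[(4)] if $F_q(\kappa)=\exp(1-{\rm e}^{1/\kappa})$, then $\log|\log\ell(\lambda)|\asymp1/\lambda$.
\end{itemize}

\end{document}
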